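\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\widetilde}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\T}{\mathrm T}
\newcommand{\DD}{\mathscr D}
\newcommand{\step}[2]{\medskip\noindent\textit{#1 step: #2.}}

\title{Homogenization of high-contrast and non symmetric columnar conductivities with arbitrary cross sections}
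\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We pass to the limit in the three-dimensional conduction problem for a two-phase cylindrical composite with high-contrast and non symmetric conductivities, such as those induced by a magnetic field. The cross section of the highly conducting phase is an arbitrary measurable set: we assume no weighted Poincar\'e-Wirtinger inequality, no non-concentration condition and no bound in $L^1$. The limit problem is expressed through a symmetric two-dimensional one. When it admits smooth test functions, it is the sum of a conduction term and of a complete Bernstein function of $-\partial_3^2$, and we determine all the laws of this kind which occur. We also give a necessary and sufficient condition for the formula of Camar-Eddine and Pater to hold.
\end{abstract}

\section{Introduction}

A material placed in a magnetic field $h\in\R^3$ has a non symmetric conductivity. This is the Hall effect, and its simplest model is $\sigma(h)=\alpha I_3+\beta\mathscr E(h)$, where $\mathscr E(h)\xi=h\times\xi$. For a composite, one would like to know how the effective law depends on $h$. Columnar composites, whose microstructure does not depend on $x_3$, are a natural class for this question, since their effective conductivities obey exact algebraic relations \cite{Gra,Mil}.

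\medskip
The underlying problem is to pass to the limit, for $f\in H^{-1}(\Omega)$, in
\begin{equation}\label{Dir}
-\divg(\sigma_n\n u_n)=f\ \text{ in }\Omega,\qquad u_n=0\ \text{ on }\partial\Omega .
\end{equation}
For bounded and equi-coercive $\sigma_n$, the limit is again a conduction problem \cite{MT}. Without an upper bound, thin fibres may produce non local terms \cite{FK,BB,BT}, and in dimension three general Dirichlet forms can be reached \cite{CS}. Briane \cite{Bri} showed that, in periodic media, a weighted Poincar\'e-Wirtinger inequality rules out these terms. We also refer to \cite{Bel} for non periodic arrays of well separated fibres, and to \cite{CSZ,CK} for the non local effects due to degenerate fibres.

In dimension two the limit remains local, as proved by Briane and Casado-D\'iaz \cite{BC1}. In \cite{BC2} they obtained the compactness of two-dimensional symmetric energies with a zero-order term, under the sole equi-coerciveness, and applied it to three-dimensional symmetric diffusions depending on two coordinates. For non symmetric two-phase media, Briane and Pater \cite{BP} found the two-dimensional effective law by means of a Dykhne transformation.

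\medskip
The closest work to ours is that of Camar-Eddine and Pater \cite{CP}. They consider two isotropic phases in a magnetic field, with a columnar and non periodic geometry. Their Theorem~3.1 states that the limit of \eqref{Dir} is a conduction problem, whose matrix is an explicit function of the transversal effective conductivity. It rests on three assumptions:
\begin{itemize}
\item[(H1)] the high conductivity is inversely proportional to the volume fraction of its phase, so that $\sigma_n$ is bounded in $L^1$;
\item[(H2)] a weighted Poincar\'e-Wirtinger inequality holds on the cubes of a fine grid, with a constant tending to zero;
\item[(H3)] the averages of the conductivity over these cubes are uniformly bounded.
\end{itemize}

The aim of this paper is to remove all three. Theorem~\ref{thgen} gives the limit of \eqref{Dir} for every sequence of cross sections, the two phases being possibly anisotropic. All its ingredients come from a symmetric two-dimensional problem, which in the isotropic case is the one without magnetic field, at a modified contrast.

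We then describe the limits which admit smooth test functions, as is always the case under (H1). When their coefficients are bounded, they read (Theorem~\ref{thform})
\begin{equation}\label{introeq}
-\divg(\sigma_*\n u)+\int_{(0,\infty]}(1+\tau^{-1})(u-U_\tau)\,\nu_{x'}(d\tau)=f,
\qquad U_\tau-\kappa\tau\,\partial_3^2U_\tau=u ,
\end{equation}
where $\kappa$ is an explicit constant and $\nu$ is a nonnegative measure. In general the coefficients are measures. Theorem~\ref{thcrit} gives the exact condition under which \eqref{introeq} reduces to the law of \cite{CP}. Theorem~\ref{thclos} shows that the description is optimal: every law satisfying one trace inequality and a closability condition is the limit of some columnar composite.

\medskip
The proof uses oscillating test functions \cite{MT} and, as in \cite{BC2}, a reduction to two-dimensional energies with a zero-order term. We borrow from \cite{BC1} the idea of truncating a plane function along curves on which it oscillates little. It leads to a compactness result (Lemma~\ref{lemgrid}), valid for every geometry, which takes the place of (H2). The algebra comes from the shear transformation of Grabovsky and Milton, already used in \cite{CP}, and Lemma~\ref{lemdyk} is an asymptotic form of the Dykhne argument of \cite{BP}.

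Our results have two limitations. As in \cite{CP}, there are two phases, and the antisymmetric part of the high conductivity is at most of the order of its symmetric part. Moreover, when the limit does not admit smooth test functions, we identify it but do not give an integral representation.

\medskip
The paper is organized as follows. Section~\ref{not} fixes the notations. Section~\ref{gen} treats the general case. Section~\ref{form} gives the form of the limit problem and the comparison with \cite{CP}. Section~\ref{clos} determines the set of the limit problems, and Section~\ref{ex} contains two examples.

\subsection{General notations and definitions}\label{not}

\begin{itemize}
\item $\omega$ is a bounded open subset of $\R^2$ with a Lipschitz boundary, $\Omega:=\omega\times(0,1)$ and $x=(x',x_3)$. Functions of $H^1_0(\omega)$ are extended by zero.
\item $\w\xi:=(\xi_1,\xi_2)$ for $\xi\in\R^3$. For a $3\times3$ matrix $\sigma$, $\w\sigma$ is its upper left $2\times2$ block. The symmetric part of a matrix $\sigma$ is $\sigma^\sym$, and $J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
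\item For $\lambda\in\R^2$, $\ell_\lambda(x'):=\lambda\cdot x'$ and $\n_\lambda u:=(\partial_1u,\partial_2u)+\lambda\,\partial_3u$.
\item $\varphi_k(x_3):=\sqrt2\sin(k\pi x_3)$ for $k\ge1$, and $u[\zeta]:=\int_0^1u(\cdot,x_3)\zeta(x_3)\,dx_3$.
\item $T_\e(t):=\max(-\e,\min(t,\e))$.
\item $\DD(U)$ is the space of smooth functions with compact support in $U$. Weak convergence of measures on an open set is tested against continuous functions with compact support.
\item For a bilinear form $F$, $F(y):=F(y,y)$. The letter $c$ denotes various positive constants.
\end{itemize}

Let $\omega_n$ be arbitrary measurable subsets of $\omega$, and let $\theta_n>0$ tend to $0$. No relation between $\theta_n$ and $|\omega_n|$ is assumed. The conductivity $\sigma_n$ is equal to a constant matrix $\sigma_{2,n}$ in $\omega_n\times(0,1)$ and to a constant matrix $\sigma_1$ elsewhere. Our only standing assumption is
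\begin{equation}\label{hyp}
\theta_n\sigma_{2,n}\longrightarrow\sigma_2=\begin{pmatrix}\w\sigma_2&p_2\\ q_2^\T&\alpha_2\end{pmatrix},
\qquad \sigma_1^\sym>0,\quad\sigma_2^\sym>0 .
\end{equation}
We set
\begin{equation}\label{const}
P:=\w\sigma_2^{-1}p_2,\quad Q:=\w\sigma_2^{-\T}q_2,\quad \kappa:=\alpha_2-q_2\cdot P,\quad
S_1:=\w\sigma_1^{\,\sym},\quad S_2:=\big((\w\sigma_2^{-1})^\sym\big)^{-1}.
\end{equation}
The matrices $S_1$, $S_2$ are positive definite, and
\begin{equation}\label{shear}
\sigma_2\xi\cdot\xi'=\w\sigma_2(\w\xi+\xi_3P)\cdot(\w\xi'+\xi_3'Q)+\kappa\,\xi_3\xi_3',\qquad \xi,\xi'\in\R^3 .
\end{equation}
Taking $\xi=\xi'=(-P,1)$ shows that $\kappa>0$. In the \emph{isotropic case} $\sigma_i=\alpha_iI_3+\beta_i\mathscr E(h)$, one has $S_1=\alpha_1I_2$ and
\begin{equation}\label{iso}
P=-\beta_2\w\sigma_2^{-1}J\w h,\quad Q=\beta_2\w\sigma_2^{-\T}J\w h,\quad
S_2=\frac{\alpha_2^2+\beta_2^2h_3^2}{\alpha_2}\,I_2,\quad
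\kappa=\alpha_2\,\frac{\alpha_2^2+\beta_2^2|h|^2}{\alpha_2^2+\beta_2^2h_3^2}.
\end{equation}

The two-dimensional problem is defined by
\[
\mu_n:=\theta_n^{-1}\one_{\omega_n},\qquad A_n:=S_1+\mu_nS_2,\qquad
\|g\|_n^2:=\int(1+\mu_n)|g|^2,\qquad \langle\xi,\xi'\rangle_n:=\int_\omega A_n\xi\cdot\xi',
\]
where $\|g\|_n$ is computed on $\omega$ or on $\Omega$ according to the domain of $g$, and by
\[
F_n^s(y,\psi):=\langle\n y,\n\psi\rangle_n+s\int_\omega\mu_n\,y\psi,\qquad y,\psi\in H^1_0(\omega),\quad s>0 .
\]
We put $F^s_n(y):=\infty$ if $y\in L^2(\omega)\setminus H_0^1(\omega)$. We use the following facts on $\Gamma$-convergence in $L^2(\omega)$ for such equi-coercive forms \cite[Theorems 7.8, 8.5, 10.22 and 11.10]{DM}: it is sequentially compact and metrizable, the limits are closed quadratic forms, and the minima of continuous coercive perturbations converge.

Since $F_n^s\le F_n^t\le(t/s)F_n^s$ for $s<t$, we may assume, after extracting a subsequence, that $F_n^s$ $\Gamma$-converges to some $F^s$ for every $s>0$. The forms $F^s$ have a common domain $D\subset H^1_0(\omega)$. It is a Hilbert space for $F^1$, and it is separable because it is continuously embedded in $L^2(\omega)$.

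\begin{Def}
A sequence $y_n$ is \emph{admissible} if $F_n^1(y_n)$ is bounded and $y_n$ converges weakly in $H^1_0(\omega)$. Its limit then lies in $D$. An admissible sequence is \emph{null} if its limit is $0$, and \emph{negligible} if $\|y_n\|_n\to0$. It is an \emph{$s$-corrector} of its limit $y$ if $F_n^s(y_n)\to F^s(y)$.
\end{Def}

Every $\psi\in D$ has an $s$-corrector. An admissible sequence $\psi_n\wk\psi$ is an $s$-corrector if and only if
\begin{equation}\label{orth}
F_n^s(\psi_n,r_n)\longrightarrow0\quad\text{for every null sequence }r_n .
\end{equation}
Indeed, the necessity follows from $F^s(\psi)\le\liminf F_n^s(\psi_n+tr_n)$ for all $t\in\R$. For the sufficiency, take for $r_n$ the difference between $\psi_n$ and an $s$-corrector. Hence $s$-correctors form a vector space and, by polarization and \eqref{orth},
\begin{equation}\label{pol}
F_n^s(y_n,\psi_n)\longrightarrow F^s(y,\psi)\quad\text{for every admissible sequence }y_n\wk y .
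\end{equation}
Truncation decreases $F_n^s$. So a bounded $\psi\in D$ has an $s$-corrector with values in $[-\|\psi^-\|_\infty,\|\psi^+\|_\infty]$, and $D\cap L^\infty(\omega)$ is dense in $D$. Multiplication by a function of $C^\infty(\overline\omega)$ preserves admissible, null and negligible sequences, and is continuous on $D$.

\section{The general case}\label{gen}

Besides $F^s$, the limit problem involves one more two-dimensional object.

\begin{Prop}\label{propC}
Along a subsequence, there are continuous bilinear forms $C_\lambda$ on $D\times D$, linear in $\lambda\in\R^2$, such that
\[
\int_\omega y_n\,A_n\lambda\cdot\n\psi_n\longrightarrow C_\lambda(y,\psi)
\]
for every admissible sequence $y_n\wk y$, every $s>0$ and every $s$-corrector $\psi_n$ of $\psi$.
\end{Prop}

From now on we work along this subsequence. Set $s_k:=\kappa k^2\pi^2$, and let $V$ be the Hilbert space of the functions $u\in H^1_0(\Omega)$ such that
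\[
\|u\|_V^2:=\sum_{k\ge1}\Big(F^{s_k}(u[\varphi_k])+k^2\pi^2\|u[\varphi_k]\|^2_{L^2(\omega)}\Big)<\infty .
\]
Let $N$ be the constant matrix defined by
\[
N\xi\cdot\xi':=\sigma_1^\sym\xi\cdot\xi'-S_1(\w\xi+\xi_3P)\cdot(\w\xi'+\xi_3'Q).
\]
Our main result is the following.

\begin{Theo}\label{thgen}
Assume \eqref{hyp}. For $u\in V$ and $k\ge1$, the functions $y:=u[\varphi_k]$ and $z:=u[\varphi_k']$ belong to $D$. There is a unique continuous bilinear form $a_*$ on $V\times V$ such that, for all $\psi\in D$,
\begin{equation}\label{astar}
\begin{aligned}
a_*(u,\psi\varphi_k)={}&\int_\Omega N\n u\cdot\n(\psi\varphi_k)+F^{s_k}(y,\psi)-C_P(z,\psi)+C_Q(\psi,z)\\
&+k^2\pi^2\big(C_P(y,\ell_Q\psi)-C_P(\ell_Qy,\psi)\big).
\end{aligned}
\end{equation}
This form is coercive. For every $f\in H^{-1}(\Omega)$, the solution $u_n$ of \eqref{Dir} converges weakly in $H^1_0(\Omega)$ to the unique $u\in V$ such that $a_*(u,v)=\langle f,v\rangle$ for all $v\in V$.
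\end{Theo}

\begin{Rem}
In the isotropic case we may take $\theta_n=1/\alpha_{2,n}$. So the theorem applies, up to a subsequence, as soon as $\alpha_{2,n}\to\infty$ and $\beta_{2,n}/\alpha_{2,n}$ is bounded. The forms $F^s$ and $C_\lambda$ are then those of the scalar conductivity $\alpha_1+(\alpha_2+\alpha_2^{-1}\beta_2^2h_3^2)\mu_n$. Thus the zero-field problems determine the response to every magnetic field, whatever the geometry.
\end{Rem}

Since $\mu_n$ need not be bounded in $L^1(\omega)$, we use the following notions.

\begin{Def}
A sequence $\xi_n$ of scalar or vector-valued functions on $\omega$, with $\|\xi_n\|_n$ bounded, is \emph{tight} if, for every $\delta>0$, there are measurable sets $K_n$ contained in a fixed compact subset of $\omega$ such that
\[
\limsup\int_{K_n}\mu_n<\infty\qquad\text{and}\qquad\limsup\|\one_{\omega\setminus K_n}\xi_n\|_n\le\delta .
\]
A tight sequence of vector fields is \emph{balanced} if $\langle\xi_n,\n\rho_n\rangle_n\to0$ for every negligible sequence $\rho_n$.
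\end{Def}

Both classes are vector spaces. They are stable under multiplication by $g\in C^\infty(\overline\omega)$, because $g\n\rho_n=\n(g\rho_n)-\rho_n\n g$. The key compactness result is the next lemma.

\begin{Lem}\label{lemgrid}
If $\xi_n$ is balanced and $r_n$ is null, then $\langle\xi_n,r_nG\rangle_n\to0$ for every $G\in C^\infty(\overline\omega)^2$.
\end{Lem}

\begin{proof}
By the stability under multiplication, we may assume that $G$ is a constant $\lambda$. By Rellich's theorem, there is $\delta_n\to0$ such that
\[
\e_n^2:=6\,\delta_n^{-1}\|r_n\|_{L^2}\|\n r_n\|_{L^2}\longrightarrow0 .
\]
Each strip $\{j\delta_n<x_1<(j+1)\delta_n\}$ contains a vertical line $L$ on which the trace of $r_n$ is in $H^1(L)$, with $\|r_n\|^2_{L^2(L)}\le3\delta_n^{-1}\|r_n\|_{L^2}^2$ and $\|\partial_2r_n\|^2_{L^2(L)}\le3\delta_n^{-1}\|\n r_n\|^2_{L^2}$. On this line $r_n^2\le2\|r_n\|_{L^2(L)}\|\partial_2r_n\|_{L^2(L)}\le\e_n^2$. We choose horizontal lines in the same way.

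These lines cut the plane into rectangles $R$ with sides at most $2\delta_n$, and $r_n':=r_n-T_{\e_n}(r_n)$ has zero trace on each $\partial R$. Let $x_R$ be the centre of $R$ and
\[
\rho_n:=\sum_R\one_R\,\lambda\cdot(x'-x_R)\,r_n' .
\]
Then $\rho_n\in H^1_0(\omega)$, $|\rho_n|\le c\delta_n|r_n|$ and $|\n\rho_n-r_n'\lambda|\le c\delta_n|\n r_n|$. Hence $\rho_n$ is negligible, and
\[
\langle\xi_n,r_n'\lambda\rangle_n=\langle\xi_n,\n\rho_n\rangle_n+o(1)\longrightarrow0 .
\]
For the remaining part, the sets $K_n$ given by the tightness satisfy
\[
|\langle\xi_n,T_{\e_n}(r_n)\lambda\rangle_n|\le c\,\e_n\|\one_{K_n}\|_n\|\xi_n\|_n+c\,\|r_n\|_n\|\one_{\omega\setminus K_n}\xi_n\|_n .
\]
The upper limit of the right hand side is at most $c\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{Lem}\label{lemtight}
Let $\psi_n$ be an $s$-corrector. Then $\psi_n$ is tight and $\n\psi_n$ is balanced. Moreover, for every null sequence $r_n$ and every $g\in C^\infty(\overline\omega)$,
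\begin{equation}\label{locorth}
\int_\omega g\,\big(A_n\n\psi_n\cdot\n r_n+s\mu_n\psi_nr_n\big)\longrightarrow0 .
\end{equation}
\end{Lem}

\begin{proof}
Set $e_n:=A_n\n\psi_n\cdot\n\psi_n+s\mu_n\psi_n^2$ and $K_n^\e:=\{|\psi_n|>\e,\ \dist(\cdot,\partial\omega)>\e\}$. We have $\int_{K_n^\e}\mu_n\le c\e^{-2}$, and $\psi_n$ converges in $L^2(\omega)$. So the tightness of $\psi_n$ and of $\n\psi_n$ follows from
\begin{equation}\label{tightclaim}
\lim_{\e\to0}\limsup_{n\to\infty}\int_{\omega\setminus K_n^\e}e_n=0 .
\end{equation}
If \eqref{tightclaim} fails, then $\int_{\omega\setminus K_n^{\e_n}}e_n$ is bounded from below along a subsequence, for some $\e_n\to0$.

Let $x_0\in\partial\omega$. The oscillation $O(r)$ of $\psi_n$ on the circle of centre $x_0$ and radius $r$ satisfies $\int_0^\infty O(r)^2\,dr/r\le2\pi\|\n\psi_n\|^2_{L^2}$. Since $\partial\omega$ is Lipschitz, every small circle of centre $x_0$ has an arc outside $\overline\omega$, where $\psi_n=0$. Hence, for some radius in $(2\e_n,\sqrt{\e_n})$, we have $|\psi_n|\le\delta_n:=\e_n+c|\ln\e_n|^{-1/2}$ on the circle.

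Let $U_n$ be the union of the corresponding discs, when $x_0$ runs over a finite $\e_n$-net of $\partial\omega$. It contains $\{\dist(\cdot,\partial\omega)\le\e_n\}$, and $|U_n|\to0$. The function $\psi_n-T_{\delta_n}(\psi_n)$ vanishes on all these circles, so
\[
r_n:=T_{\delta_n}(\psi_n)+\one_{U_n}\big(\psi_n-T_{\delta_n}(\psi_n)\big)
\]
belongs to $H_0^1(\omega)$. Completed by zeros outside the subsequence, $r_n$ is null. But $F_n^s(\psi_n,r_n)\ge\int_{\omega\setminus K_n^{\e_n}}e_n$, which contradicts \eqref{orth}. This proves \eqref{tightclaim}.

By \eqref{orth}, $\n\psi_n$ is then balanced. Finally, the integral in \eqref{locorth} is equal to $F_n^s(\psi_n,gr_n)-\langle\n\psi_n,r_n\n g\rangle_n$, which tends to $0$ by \eqref{orth} and Lemma~\ref{lemgrid}.
\end{proof}

\begin{Lem}\label{lemshear}
Let $\psi_n$ be a uniformly bounded $s$-corrector of $\psi$, let $\lambda\in\R^2$, and let $\phi_n$ be an $s$-corrector of $\ell_\lambda\psi$. Then $\rho_n:=\phi_n-\ell_\lambda\psi_n$ is negligible, and
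\begin{equation}\label{xi}
\xi_n:=\n\phi_n-\ell_\lambda\n\psi_n=\psi_n\lambda+\n\rho_n
\end{equation}
is balanced and satisfies $\langle\xi_n,\n r_n\rangle_n\to0$ for every null sequence $r_n$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lemtight}, $\rho_n$ is null and tight, $\xi_n$ is balanced, and
\begin{equation}\label{star}
\langle\xi_n,\n r_n\rangle_n+s\int_\omega\mu_n\rho_nr_n\longrightarrow0\quad\text{for every null sequence }r_n .
\end{equation}
Let $H$ be the odd function such that $H'(t)=\min(|t|,1)$. The sequence $H(\rho_n)$ is null, and so is $\psi_nH'(\rho_n)$ because $\psi_n$ is uniformly bounded. Take $r_n=H(\rho_n)$ in \eqref{star}. By \eqref{xi} and Lemma~\ref{lemgrid},
\[
\int_\omega H'(\rho_n)\,A_n\xi_n\cdot\xi_n+s\int_\omega\mu_n\rho_nH(\rho_n)=\langle\xi_n,\psi_nH'(\rho_n)\lambda\rangle_n+o(1)\longrightarrow0 .
\]
Both terms on the left are nonnegative. Hence $\int_{\{|\rho_n|>\e\}}\mu_n\rho_n^2\to0$ for every $\e>0$. On the other hand,
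\[
\int_{\{|\rho_n|\le\e\}}\mu_n\rho_n^2\le\e^2\int_{K_n}\mu_n+\|\one_{\omega\setminus K_n}\rho_n\|_n^2 ,
\]
where $K_n$ is given by the tightness of $\rho_n$. Letting $n\to\infty$, then $\e\to0$, then $\delta\to0$, we find that $\rho_n$ is negligible. The last assertion now follows from \eqref{star}.
\end{proof}

The last lemma removes the antisymmetric part of $\w\sigma_2$. It is the only place where we use that $\mu_n$ takes two values.

\begin{Lem}\label{lemdyk}
Let $\xi_n$ be balanced, and let $M$ be a constant $2\times2$ matrix. Let $E_n$ be vector fields on $\omega$, with $\|E_n\|_n$ bounded, such that $j_n:=(S_1+\mu_nM)E_n$ satisfies $\int_\omega j_n\cdot\n\rho_n\to0$ for every negligible sequence $\rho_n$. Then
\[
\int_\omega\mu_n\,JME_n\cdot S_2\xi_n\longrightarrow0 .
\]
\end{Lem}

\begin{proof}
The sequences $X_n:=\sqrt{\theta_n}\,j_n$ and $Y_n:=\sqrt{\theta_n}\,A_n\xi_n$ are bounded in $L^2(\omega)^2$. If $y_n\wk0$ in $H^1_0(\omega)$, then $\sqrt{\theta_n}\,y_n$ is negligible, so $\int X_n\cdot\n y_n$ and $\int Y_n\cdot\n y_n$ tend to $0$. This means that $\divg X_n$ and $\divg Y_n$ are relatively compact in $H^{-1}(\omega)$.

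With the sets $K_n$ given by the tightness of $\xi_n$, we have $\|Y_n\|_{L^1(K_n)}\to0$ and $\limsup\|Y_n\|_{L^2(\omega\setminus K_n)}\le c\delta$. Hence $Y_n\wk0$ in $L^2(\omega)^2$. The div-curl lemma \cite{Mur} asserts that the product $JX_n\cdot Y_n$ of two weakly convergent sequences of $L^2(\omega)^2$, with divergences compact in $H^{-1}(\omega)$, converges in $\DD'(\omega)$ to the product of the limits. So $JX_n\cdot Y_n\to0$ in $\DD'(\omega)$.

Testing with a cut-off function equal to $1$ on all the $K_n$, we get $\limsup|\int_\omega JX_n\cdot Y_n|\le c\delta$. Thus this integral tends to $0$. Since $\theta_n\mu_n^2=\mu_n$, it differs from $\int_\omega\mu_nJME_n\cdot S_2\xi_n$ by at most $c\,\theta_n\|E_n\|_n\|\xi_n\|_n$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Proposition~\ref{propC}}}]
By Lemmas~\ref{lemgrid} and~\ref{lemtight}, a change of the admissible sequence $y_n\wk y$ modifies $\langle y_n\lambda,\n\psi_n\rangle_n$ by $o(1)$. Taking a $1$-corrector of $y$, we obtain
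\begin{equation}\label{bdC}
\limsup|\langle y_n\lambda,\n\psi_n\rangle_n|\le c\,|\lambda|\,F^1(y)^{1/2}F^s(\psi)^{1/2}.
\end{equation}
If $y$ is bounded, take a uniformly bounded $1$-corrector $y_n$, and let $\xi_n=y_n\lambda+\n\rho_n$ be given by Lemma~\ref{lemshear}. Then $\langle y_n\lambda,\n\psi_n\rangle_n=\langle\xi_n,\n\psi_n\rangle_n+o(1)$. Up to $o(1)$, the right hand side is the same for all admissible sequences $\psi_n\wk\psi$. In particular it does not depend on $s$.

A diagonal extraction gives the convergence for $\lambda$ in a basis of $\R^2$ and for $y,\psi$ in a countable dense subset of $D$ made of bounded functions. The general case follows by linearity and \eqref{bdC}.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thgen}}}]
We say that a sequence $u_n\wk u$ in $H^1_0(\Omega)$ has \emph{finite energy} if $\|\n u_n\|_n$ is bounded. The proof has five steps.

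\step{First}{The energy space}
By Parseval's identity, $\|\n u\|_n^2$ is equivalent, uniformly in $n$, to
\[
\sum_{k\geq 1}\Big(F_n^{s_k}(u[\varphi_k])+k^2\pi^2\|u[\varphi_k]\|_{L^2}^2\Big).
\]
By Fatou's lemma, the limit $u$ of a sequence of finite energy lies in $V$, and $\|u\|_V\le c\liminf\|\n u_n\|_n$. Conversely, each $u\in V$ is the limit of a sequence such that $\limsup\|\n u_n\|_n\le c\|u\|_V$. To see this, use $s_k$-correctors for the partial sums of the sine series of $u$, and a diagonal argument.

For a sequence of finite energy, the Poincar\'e inequality in $x_3$ bounds $\|u_n\|_n$. So $u_n[\zeta]$ is admissible for every $\zeta\in L^2(0,1)$, and $u[\zeta]\in D$.

\step{Second}{An auxiliary form}
Define
\[
b_n(u,v):=\int_\Omega\Big(N\n u\cdot\n v+A_n\n_Pu\cdot\n_Qv+\kappa\mu_n\,\partial_3u\,\partial_3v\Big).
\]
A constant antisymmetric matrix gives the zero form on $H^1_0(\Omega)$. Hence, by \eqref{hyp} and \eqref{shear},
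\begin{equation}\label{anbn}
\int_\Omega\sigma_n\n u\cdot\n v=b_n(u,v)+\int_\Omega\mu_n(\w\sigma_2-S_2)\n_Pu\cdot\n_Qv+o(1)\,\|\n u\|_n\|\n v\|_n .
\end{equation}
The matrix of $b_n$ is $\sigma_1^\sym+\mu_n\sigma_2'$, where $\sigma_2'$ is defined by \eqref{shear} with $S_2$ in place of $\w\sigma_2$. Given $\xi\in\R^3$, set $j:=S_2(\w\xi+\xi_3P)$ and $\widehat\xi:=(\w\sigma_2^{-1}j-\xi_3P,\xi_3)$. Since $\w\sigma_2^{-1}j\cdot j=S_2^{-1}j\cdot j$, we have
\[
\sigma_2'\xi\cdot\xi=S_2^{-1}j\cdot j+\xi_3\,(Q-P)\cdot j+\kappa\xi_3^2=\sigma_2\widehat\xi\cdot\widehat\xi .
\]
The map $\xi\mapsto\widehat\xi$ is bijective, so $\sigma_2'$ is coercive. Therefore $b_n(v)\ge c\|\n v\|_n^2$ and $|b_n(u,v)|\le c\|\n u\|_n\|\n v\|_n$.

Note also that $\w N=0$, and that $\int_\Omega\partial_3u\,\partial_iv=\int_\Omega\partial_iu\,\partial_3v$ on $H_0^1(\Omega)$. So $\int_\Omega N\n u_n\cdot\n v_n$ passes to the limit whenever $u_n$, $v_n$ converge weakly in $H^1_0(\Omega)$ and $\partial_3v_n$ converges strongly in $L^2(\Omega)$.

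\step{Third}{Oscillating test functions}
Let $v=\psi\varphi_k$ with $\psi\in D\cap L^\infty(\omega)$. Take a uniformly bounded $s_k$-corrector $\psi_n$ of $\psi$, and let $\phi_n$, $\rho_n$, $\xi_n$ be as in Lemma~\ref{lemshear} with $\lambda=Q$. Choose $\eta_n\in\DD(0,1)$ with $0\le\eta_n\le1$ and $\eta_n\to1$ pointwise, slowly enough for $\|\eta_n'\|_\infty\|\rho_n\|_n$ to tend to $0$. Set
\[
v_n:=\psi_n\varphi_k+\rho_n\eta_n\varphi_k'\in H^1_0(\Omega).
\]
This sequence has finite energy and converges weakly to $v$. Up to errors which tend to $0$ for $\|\cdot\|_n$,
\begin{equation}\label{gradv}
\n_Qv_n\simeq\n\psi_n\,\varphi_k+\xi_n\,\varphi_k',\qquad\partial_3v_n\simeq\psi_n\varphi_k' .
\end{equation}

Let $u_n\wk u$ be any sequence of finite energy, and set $y_n:=u_n[\varphi_k]$, $z_n:=u_n[\varphi_k']$. Integrating by parts in $x_3$, we get $(\partial_3u_n)[\varphi_k]=-z_n$ and $(\partial_3u_n)[\varphi_k']=k^2\pi^2y_n$. Hence
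\[
\begin{aligned}
b_n(u_n,v_n)={}&\int_\Omega N\n u\cdot\n v+F_n^{s_k}(y_n,\psi_n)-\langle z_nP,\n\psi_n\rangle_n\\
&+\langle\n z_n,\xi_n\rangle_n+k^2\pi^2\langle y_nP,\xi_n\rangle_n+o(1).
\end{aligned}
\]
By \eqref{pol} and Proposition~\ref{propC}, the second and third terms tend to $F^{s_k}(y,\psi)$ and $-C_P(z,\psi)$. In the fourth term, Lemma~\ref{lemshear} allows us to replace $z_n$ by a corrector of $z$. As the gradient of this corrector is balanced, we may then replace $\xi_n$ by $\psi_nQ$, and the limit is $C_Q(\psi,z)$. For the last term, $\xi_n=\n\phi_n-\ell_Q\n\psi_n$ gives
\[
\langle y_nP,\xi_n\rangle_n\longrightarrow C_P(y,\ell_Q\psi)-C_P(\ell_Qy,\psi).
\]

Let $V_0$ be the span of the functions $\psi\varphi_k$ with $\psi\in D\cap L^\infty(\omega)$ and $k\geq1$. It is dense in $V$. Define $a_*$ on $V\times V_0$ by \eqref{astar}. By linearity, we have built for each $v\in V_0$ a sequence $v_n\wk v$ of finite energy such that
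\begin{equation}\label{limb}
b_n(u_n,v_n)\longrightarrow a_*(u,v)\quad\text{for every sequence }u_n\wk u\text{ of finite energy}.
\end{equation}

\step{Fourth}{Continuity and coerciveness}
Let $v\in V_0$ and $L:=\limsup\|\n v_n\|_n$. Taking $u_n=v_n$ in \eqref{limb}, we get $a_*(v)\ge cL^2\ge c\|v\|_V^2$. Taking the sequence built in the first step, we get $|a_*(u,v)|\le cL\|u\|_V$ for all $u\in V$. With $u=v$, these estimates give $L\le c\|v\|_V$. So $a_*$ extends to a continuous and coercive form on $V\times V$, and \eqref{astar} extends to all $\psi\in D$ by density.

\step{Fifth}{Passage to the limit}
Now let $u_n$ be the solution of \eqref{Dir}. By \eqref{hyp}, $\|\n u_n\|_n$ is bounded, so a subsequence converges weakly to some $u\in V$. Let $\rho_n$ be any negligible sequence and $\zeta\in\DD(0,1)$. Take $\rho_n\zeta$ as a test function in \eqref{Dir}. It converges weakly to $0$, and $\|\partial_3(\rho_n\zeta)\|_n\to0$. Therefore \eqref{anbn} yields
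\[
\int_\omega(S_1+\mu_n\w\sigma_2)E_n\cdot\n\rho_n\longrightarrow0,\qquad E_n:=(\n_Pu_n)[\zeta].
\]
Since $\|E_n\|_n\le c\|\zeta\|_{L^2}$, this extends to every $\zeta\in L^2(0,1)$.

We apply Lemma~\ref{lemdyk} with $M=\w\sigma_2$, first to $\zeta=\varphi_k$ and $\n\psi_n$, then to $\zeta=\varphi_k'$ and $\xi_n$. By \eqref{gradv},
\[
\int_\Omega\mu_n\,J\w\sigma_2\n_Pu_n\cdot S_2\n_Qv_n\longrightarrow0 .
\]
There is $b\in\R$ such that $\w\sigma_2^{-1}=S_2^{-1}+bJ$, whence $S_2-\w\sigma_2=b\,S_2J\w\sigma_2$. So, for the pair $(u_n,v_n)$, the second term on the right of \eqref{anbn} tends to $0$. Together with \eqref{limb}, this gives
\[
\langle f,v\rangle=\lim\int_\Omega\sigma_n\n u_n\cdot\n v_n=a_*(u,v),\qquad v\in V_0 .
\]
By density this holds for all $v\in V$. The solution $u$ is unique by coerciveness, so the whole sequence converges.
\end{proof}

\section{The form of the limit problem}\label{form}

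In this section we assume that the limit problem admits smooth test functions:
\begin{equation}\label{smooth}
\DD(\omega)\subset D .
\end{equation}
This holds whenever $\mu_n$ is bounded in $L^1_{\rm loc}(\omega)$, and in particular under (H1). For $s>0$ and $\tau\in[0,\infty]$, set
\[
\gamma_s(\tau):=\frac{s(1+\tau)}{1+s\tau},\qquad\gamma_s(\infty):=1 .
\]
To a nonnegative Radon measure $\nu$ on $\omega\times[0,\infty]$ we associate the measures on $\omega$
\begin{equation}\label{ms}
m^s:=\int_{[0,\infty]}\gamma_s(\tau)\,\nu(\cdot,d\tau),\qquad\theta_0:=\nu(\cdot\times\{0\}).
\end{equation}
Since $\gamma_1\equiv1$, the measure $m^1$ is the first marginal of $\nu$.

\begin{Theo}\label{thform}
Assume \eqref{hyp} and \eqref{smooth}. There are a unique symmetric matrix-valued Radon measure $B$ on $\omega$ and a unique nonnegative Radon measure $\nu$ on $\omega\times[0,\infty]$ such that, with $A:=S_1\,dx'+B$,
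\begin{equation}\label{rep}
F^s(y,\psi)=\int_\omega A\n y\cdot\n\psi+\int_\omega y\psi\,dm^s,\qquad C_\lambda(y,\psi)=\int_\omega y\,A\lambda\cdot\n\psi
\end{equation}
for all $y,\psi\in\DD(\omega)$. They satisfy
\begin{equation}\label{trace}
B\ge0,\qquad\tr(S_2^{-1}B)\le\theta_0 .
\end{equation}
For all $u,v\in\DD(\Omega)$,
\begin{equation}\label{asmooth}
a_*(u,v)=\int_\Omega\sigma_1\n u\cdot\n v+\int_0^1\!\!\int_\omega B\n_Pu\cdot\n_Qv\,dx_3+\sum_{k\ge1}\int_\omega u[\varphi_k]\,v[\varphi_k]\,dm^{s_k}.
\end{equation}
If $m^1\in L^\infty(\omega)$, write $\nu=dx'\,\nu_{x'}(d\tau)$. Then $V=H^1_0(\Omega)$, and the limit problem is \eqref{introeq}, with $U_\tau=0$ for $x_3\in\{0,1\}$, $U_\infty=0$ and
\begin{equation}\label{sigmastar}
\sigma_*=\sigma_1+\begin{pmatrix}B&BP\\ (BQ)^\T&BP\cdot Q+\kappa\theta_0\end{pmatrix}.
\end{equation}
\end{Theo}

\begin{Rem}
For a finite nonnegative measure $\varpi$ on $[0,\infty]$, the function $s\mapsto\int\gamma_s\,d\varpi$ is a complete Bernstein function, and all these functions are obtained in this way \cite{SSV}. So \eqref{asmooth} says that the limit is non local only along the columns, through a complete Bernstein function of $-\kappa\partial_3^2$. Inequality \eqref{trace} is a dilute bound of Hashin-Shtrikman type, and we prove it by the translation method (see \cite{Mil}, and \cite{DW} for networks). The point here is that it involves only the atom of $\nu$ at $\tau=0$.
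\end{Rem}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thform}}}]
Fix $s>0$, an open set $\omega'\Subset\omega$, and $\chi\in\DD(\omega)$ with $0\le\chi\le1$ and $\chi=1$ in $\omega'$. Let $w_n$ be an $s$-corrector of $\chi$ with $0\le w_n\le1$. It plays the role of the test functions of Cioranescu and Murat \cite{CM}. Lemma~\ref{lemshear} provides fields $\xi_n^\lambda=w_n\lambda+\n\rho_n^\lambda$, which we take linear in $\lambda$. Along a subsequence, we define measures $A$ and $m^s$ on $\omega'$ by
\begin{equation}\label{defAm}
A_n\xi_n^\lambda\cdot\xi_n^{\lambda'}\wk A\lambda\cdot\lambda',\qquad A_n\n w_n\cdot\n w_n+s\mu_nw_n^2\wk m^s .
\end{equation}
Below, $g$ denotes a nonnegative function of $\DD(\omega')$.

\step{First}{The cross terms vanish}
For an integer $p\ge1$, take the null sequence $g(w_n^{2p+1}-w_n)$ in \eqref{orth}. Since $|w_n^{2p+1}-w_n|\le w_n$, we obtain
\[
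(2p+1)\limsup\int_\omega g\,w_n^{2p}A_n\n w_n\cdot\n w_n\le c ,
\]
where $c$ does not depend on $p$. The field $g\n w_n$ is balanced. Using this, and then Lemma~\ref{lemgrid} with the null sequence $g(w_n-w_n^{p+1})$, we get
\[
\int_\omega g\,A_n\xi_n^\lambda\cdot\n w_n=\int_\omega g\,w_nA_n\lambda\cdot\n w_n+o(1)=\int_\omega g\,w_n^{p+1}A_n\lambda\cdot\n w_n+o(1).
\]
By the Cauchy-Schwarz inequality, the upper limit of the modulus of the last integral is at most $c\,p^{-1/2}$. Hence $A_n\xi_n^\lambda\cdot\n w_n\wk0$ in $\omega'$.

\step{Second}{Proof of \eqref{rep}}
For $\psi\in\DD(\omega')$, write $\rho_n^i$, $\xi_n^i$ for the sequences associated with the $i$-th basis vector, and set $\psi_n:=\psi w_n+\sum_i\partial_i\psi\,\rho_n^i$. Up to errors which tend to $0$ for $\|\cdot\|_n$,
\[
\psi_n\simeq\psi w_n,\qquad\n\psi_n\simeq\psi\n w_n+\sum_i\partial_i\psi\,\xi_n^i .
\]
Let $r_n$ be null. By Lemmas~\ref{lemshear} and~\ref{lemgrid},
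\[
\langle\partial_i\psi\,\xi_n^i,\n r_n\rangle_n=\langle\xi_n^i,\n(r_n\partial_i\psi)\rangle_n-\langle\xi_n^i,r_n\n\partial_i\psi\rangle_n\longrightarrow0 .
\]
Together with \eqref{locorth} for $w_n$, this shows that $\psi_n$ satisfies \eqref{orth}. So it is an $s$-corrector of $\psi$. The formula for $F^s$ now follows from \eqref{pol}, \eqref{defAm} and the first step. Similarly,
\[
C_\lambda(y,\psi)=\lim\langle yw_n\lambda,\n\psi_n\rangle_n=\lim\langle y\xi_n^\lambda,\n\psi_n\rangle_n=\int_\omega y\,A\lambda\cdot\n\psi .
\]
The last formula determines $A$, which therefore does not depend on $s$, on $\chi$ or on the subsequence. Then $F^s$ determines $m^s$. Letting $\omega'$ increase, we obtain Radon measures on $\omega$. Note that $F^s$ alone determines $A$, since
\begin{equation}\label{cossin}
F^s(\psi\cos\ell_\lambda)+F^s(\psi\sin\ell_\lambda)=F^s(\psi)+\int_\omega\psi^2A\lambda\cdot\lambda .
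\end{equation}

\step{Third}{Dependence on $s$}
Let $\mathcal B$ be the set of the functions $s\mapsto\int\gamma_s\,d\varpi$, where $\varpi$ is a finite nonnegative measure on the compact set $[0,\infty]$. Since $\gamma_1\equiv1$, $\mathcal B$ is closed under finite pointwise limits. With $t:=(1+\tau)^{-1}$ we have $\gamma_s=(1+(s^{-1}-1)t)^{-1}$. So the expansion at $s=1$ gives all the moments of $\varpi$ in the variable $t$, and $\varpi$ is unique.

For $\psi\in\DD(\omega)$, the convergence of minima and the lower semicontinuity of $F^s$ give
\[
F^s(\psi)=\lim_{L\to\infty}\lim_{n\to\infty}\ \min_{y\in H^1_0(\omega)}\Big(F_n^s(y)+L\|y-\psi\|^2_{L^2}\Big).
\]
Fix $n$ and $L$, and equip $H^1_0(\omega)$ with the scalar product $q(y,y'):=\langle\n y,\n y'\rangle_n+L\int yy'$. Define a nonnegative self-adjoint operator $K$ and a function $y_0$ by $q(Ky,y')=\int\mu_nyy'$ and $q(y_0,y')=L\int\psi y'$. The above minimum is equal to
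\[
L\|\psi\|_{L^2}^2-q\big((I+sK)^{-1}y_0,y_0\big)=c_0+\int_{[0,\infty)}\frac{s\tau}{1+s\tau}\,d\varpi_0(\tau),
\]
where $c_0\ge0$ is the minimum for $s=0$, and $\varpi_0$ is the spectral measure of $K$ at $y_0$. This function of $s$ lies in $\mathcal B$. Hence $F^s(\psi)=\int\gamma_s\,d\varpi$ for some $\varpi$.

Letting $s\to0$ in \eqref{rep} shows that $\int A\n\psi\cdot\n\psi\le\varpi(\{\infty\})$. So $s\mapsto\int\psi^2dm^s$ also lies in $\mathcal B$. By approximation, the same holds for $s\mapsto\int\phi\,dm^s$, for every nonnegative $\phi\in C_c(\omega)$. By uniqueness, the representing measure is additive and positively homogeneous in $\phi$. We thus obtain a positive bilinear form on $C_c(\omega)\times C([0,\infty])$, that is, a Radon measure $\nu$ on the product. It satisfies \eqref{ms}.

\step{Fourth}{Proof of \eqref{trace}}
Since $g\xi_n^\lambda$ is balanced, $w_nA_n\xi_n^\lambda\cdot\lambda\wk A\lambda\cdot\lambda$ in $\omega'$. Moreover, in $L^2(\omega')$, $\xi_n^\lambda\wk\lambda$ weakly and $w_n\to1$ strongly. Subtracting the contribution of $S_1$, and using the lower semicontinuity for the second relation, we find
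\begin{equation}\label{Blim}
\int g\,\mu_nw_nS_2\xi_n^\lambda\cdot\lambda\longrightarrow\int g\,B\lambda\cdot\lambda,\qquad
\limsup\int g\,\mu_nS_2\xi_n^\lambda\cdot\xi_n^\lambda\le\int g\,B\lambda\cdot\lambda .
\end{equation}
In particular $B\ge0$.

Let $\lambda_1,\lambda_2$ be the columns of $S_2^{-1/2}$, let $Z_n$ be the matrix with columns $S_2^{1/2}\xi_n^{\lambda_i}$, and set $I:=\int g\,\tr(S_2^{-1}B)$. By \eqref{Blim},
\[
\int g\,\mu_nw_n\tr Z_n\longrightarrow I,\qquad\limsup\int g\,\mu_n\tr(Z_n^\T Z_n)\le I .
\]
Lemma~\ref{lemdyk}, applied with $M=S_2$ to $E_n=\xi_n^{\lambda_1}$ and $g\xi_n^{\lambda_2}$, gives $\int g\,\mu_n\det Z_n\to0$. Every $2\times2$ matrix satisfies $(\tr Z)^2\le\tr(Z^\T Z)+2\det Z$. Hence, by the Cauchy-Schwarz inequality and \eqref{defAm},
\[
I^2\le I\,\limsup\int g\,\mu_nw_n^2\le I\,s^{-1}\!\int g\,dm^s .
\]
As $s\to\infty$, $\gamma_s/s$ decreases to $\one_{\{0\}}$. So $I\le\int g\,d\theta_0$.

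\step{Fifth}{The limit equation}
By \eqref{rep},
\[
C_P(y,\ell_Q\psi)-C_P(\ell_Qy,\psi)=\int_\omega y\psi\,AP\cdot Q .
\]
Hence, for $u\in\DD(\Omega)$ and $v=\psi\varphi_k$ with $\psi\in\DD(\omega)$, formula \eqref{astar} reads
\[
a_*(u,v)=\int_\Omega N\n u\cdot\n v+\int_0^1\!\!\int_\omega A\n_Pu\cdot\n_Qv\,dx_3+\int_\omega u[\varphi_k]\,\psi\,dm^{s_k}.
\]
By the definition of $N$, this is \eqref{asmooth}. We sum over $k$, using $m^s\le\max(1,s)\,m^1$ and the rapid decay of the sine coefficients of $v\in\DD(\Omega)$.

If $m^1\in L^\infty(\omega)$, then $B$ is bounded by \eqref{trace}. By lower semicontinuity and density, $D=H^1_0(\omega)$ and \eqref{rep} holds on this space. So $V=H^1_0(\Omega)$, and \eqref{asmooth} holds on $V$. Finally $\gamma_s(0)=s$, and $\gamma_s(\tau)=(1+\tau^{-1})\big(1-(1+s\tau)^{-1}\big)$ for $\tau>0$. This gives \eqref{introeq} and \eqref{sigmastar}.
\end{proof}

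We now decide when the whole mass of the highly conducting phase contributes to the local conductivity, as it does in \cite{CP}.

\begin{Theo}\label{thcrit}
Assume \eqref{hyp}, and assume that $\mu_n\wk\theta$ for a Radon measure $\theta$ on $\omega$. Then
\begin{equation}\label{mass}
\int_{[0,\infty]}(1+\tau)\,\nu(\cdot,d\tau)\le\theta ,
\end{equation}
and the following assertions are equivalent:
\begin{itemize}
\item[(a)] $\nu=\theta\otimes\delta_0$;
\item[(b)] $m^s=s\theta$ for some $s>0$;
\item[(c)] $\mu_nr_n\to0$ in $L^1_{\rm loc}(\omega)$ for every null sequence $r_n$.
\end{itemize}
If $\theta\in L^\infty(\omega)$, let $\sigma_*^\theta$ be the matrix \eqref{sigmastar} with $\theta$ in place of $\theta_0$. These assertions are then also equivalent to:
\begin{itemize}
\item[(d)] for every $f\in H^{-1}(\Omega)$, the limit $u$ of $u_n$ solves $-\divg(\sigma_*^\theta\n u)=f$.
\end{itemize}
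\end{Theo}

\begin{Rem}\label{remCP}
Theorem~\ref{thcrit} contains Theorem~3.1 of \cite{CP}. Under (H1)--(H3), Lemma~3.1 of \cite{CP} shows that $\theta\in L^\infty(\omega)$ and, applied to $\mu_n$ and $|r_n|$, it gives (c). Moreover, for uniformly bounded $y_n$, the zero-order term of $F_n^s(y_n)$ is $O(s)$. Letting $s\to0$ shows that $A$ is the homogenized matrix of $A_n$. By the two-dimensional formula of \cite{BP}, the transversal effective conductivity of $\w\sigma_n$ is then $\w\sigma_*=A+\beta_1h_3J=\w\sigma_1+B$. By \eqref{iso}, the last column and the last row of $\sigma_*^\theta$ are given by
\begin{gather*}
p_*=-\big[\beta_1I_2+\beta_2B\w\sigma_2^{-1}\big]J\w h,\qquad q_*=\big[\beta_1I_2+\beta_2\w\sigma_2^{-1}B\big]^\T J\w h,\\
\alpha_*=\alpha_1+\theta\alpha_2+\beta_2^2\,\w\sigma_2^{-1}(\theta\w\sigma_2-B)\w\sigma_2^{-1}J\w h\cdot J\w h ,
\end{gather*}
which is the formula of \cite{CP}. Thus (c) is necessary and sufficient for this formula. It depends neither on $h$ nor on $\sigma_1,\sigma_2$. It holds for instance if $\mu_n$ converges strongly in $H^{-1}(\omega)$.
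\end{Rem}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thcrit}}}]
We keep the notations of the previous proof. The constant sequence $\chi$ is now admissible, so $w_n-\chi$ is null. Using it in \eqref{locorth} and comparing with \eqref{defAm}, we obtain
\begin{equation}\label{msw}
s\mu_nw_n\wk m^s\quad\text{in }\omega' .
\end{equation}
Hence $m^s\le s\theta$. Dividing by $s$ and letting $s\to0$ gives \eqref{mass}.

If (c) holds, then \eqref{msw} gives $m^s=s\theta$ for all $s$, which is (a). Clearly (a) implies (b).

Assume (b). By \eqref{msw}, $\mu_n(1-w_n)\wk0$ in $\omega'$. As $0\le w_n\le1$, we deduce that $\mu_n(1-w_n)^2\wk0$ and $\mu_nw_n^2\wk\theta$. Then $A_n\n w_n\cdot\n w_n\wk0$ in $\omega'$ by \eqref{defAm}. Let $r_n$ be null. Applying \eqref{locorth} to $w_n$ and $|r_n|$, we get $\int g\,\mu_nw_n|r_n|\to0$. By the Cauchy-Schwarz inequality, $\int g\,\mu_n(1-w_n)|r_n|\to0$ as well. This proves (c).

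Finally, let $\theta\in L^\infty(\omega)$. By Theorem~\ref{thform}, (a) implies (d). If (d) holds, the form associated with $\sigma_*^\theta$ coincides with $a_*$, since every $u\in H^1_0(\Omega)$ solves the limit problem for some $f$. The difference of these forms is $\sum_k\int_\omega u[\varphi_k]\,v[\varphi_k]\,(s_k\theta-m^{s_k})$, so (b) holds with $s=s_1$.
\end{proof}

\section{The set of the limit problems}\label{clos}

Fix the phases and the sequence $\theta_n$. Let $B$ be a symmetric matrix-valued Radon measure on $\omega$, and let $\nu$ be a nonnegative Radon measure on $\omega\times[0,\infty]$. With $m^s$ given by \eqref{ms}, set
\[
\mathcal F^s(\psi):=\int_\omega(S_1\,dx'+B)\n\psi\cdot\n\psi+\int_\omega\psi^2\,dm^s,\qquad\psi\in\DD(\omega).
\]
We say that $\omega_n$ \emph{generates} $(B,\nu)$ if, for every $s>0$, $F_n^s$ $\Gamma$-converges to a form which is equal to $\mathcal F^s$ on $\DD(\omega)$. By \eqref{cossin}, $(B,\nu)$ is then the pair of Theorem~\ref{thform}.

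\begin{Theo}\label{thclos}
The pair $(B,\nu)$ is generated by some sequence $\omega_n$ if and only if \eqref{trace} holds and $\mathcal F^1$ is closable in $L^2(\omega)$. In this case, for every finite measure $\theta$ on $\omega$ satisfying \eqref{mass}, one may require in addition that $\mu_n\wk\theta$ as measures on $\overline\omega$.
\end{Theo}

\begin{Rem}
The closability is automatic when \eqref{trace} holds and $m^1\in L^\infty(\omega)$. So the limit problems with bounded coefficients are exactly the equations \eqref{introeq}, \eqref{sigmastar} which satisfy \eqref{trace}. This is the columnar two-phase counterpart of the closure theorem of Camar-Eddine and Seppecher \cite{CS}.
\end{Rem}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thclos}}}]
The conditions are necessary, by Theorem~\ref{thform} and because $F^1$ is closed.

For the converse, call a family $(F^s)_{s>0}$ \emph{attainable} if it is the $\Gamma$-limit of $(F_n^s)$ for some sequence $\omega_n$. It is enough to consider rational values of $s$, and $\Gamma$-convergence is metrizable. By a diagonal argument, a $\Gamma$-limit of attainable families is therefore attainable. The same argument applies if one also keeps track of the limit $\theta$ of $\mu_n$ on $\overline\omega$. When $m^1\in L^\infty(\omega)$, we regard $\mathcal F^s$ as a form on $H^1_0(\omega)$.

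\step{First}{Grids and tubes}
Suppose that $(B,\nu)$ vanishes outside finitely many disjoint open squares $W\Subset\omega$. Suppose that on each of them $B\geq0$ is constant and
\begin{equation}\label{elem}
\nu=dx'\otimes\Big(t\,\delta_0+\sum_{j}\frac{M_j}{1+\tau_j}\,\delta_{\tau_j}\Big),\qquad t=\tr(S_2^{-1}B),\quad M_j>0,\quad0<\tau_j<\infty ,
\end{equation}
where the sum is finite. We describe $\omega_n$ in one square $W$.

Choose a basis $(f_1,f_2)$ such that $S_2=\sum_if_i\otimes f_i$ and $B=\sum_ib_i\,f_i\otimes f_i$. Then $b_i\ge0$ and $b_1+b_2=t$. Let $\e_n:=|\ln\theta_n|^{-1/4}$. The lattice generated by $\e_nf_1$ and $\e_nf_2$ has cells of area $\Delta_n=c\,\e_n^2$. Around its lines parallel to $f_i$ we put strips of volume fraction $b_i\theta_n$, and we intersect them with $W$. Let $\mu_n^i$ be $\theta_n^{-1}$ times their characteristic function. In $W$, $\mu_n^i-b_i$ is a partial derivative of a function which is uniformly $O(\e_n)$. Hence
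\begin{equation}\label{strips}
\mu_n^i\longrightarrow b_i\one_W\quad\text{strongly in }H^{-1}(\omega).
\end{equation}

Write $|x'|_1:=|S_1^{-1/2}x'|$. In each cell contained in $W$, choose for each $j$ an ellipse $\{|x'-x_j|_1<R_0\}$, with $R_0=\delta\e_n$. For a small fixed $\delta$ and large $n$, we can take these ellipses inside the cell, disjoint from each other and from the strips. Define $R_j<R_0$ by
\begin{equation}\label{cap}
\frac{2\pi\sqrt{\det S_1}}{\ln(R_0/R_j)}=\frac{M_j\Delta_n}{\tau_j},
\end{equation}
and consider the ring $\{R_j'<|x'-x_j|_1<R_j\}$ of area $\theta_nM_j\Delta_n$. By the choice of $\e_n$, it exists for large $n$, and $R_j'\ge R_j/2$. Let $\omega_n$ be the union of the strips and of the rings, over all the squares. Then $\mu_n\wk\theta$, where $\theta=t+\sum_jM_j$ on $W$ and $\theta=0$ outside the squares.

Let $(B',\nu')$ be the pair given by Theorem~\ref{thform} along any subsequence. By \eqref{mass} and \eqref{trace}, it has bounded densities and vanishes outside the squares. We claim that it is equal to $(B,\nu)$.

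Let $z_n$ be equal to $d_j:=s\tau_j/(1+s\tau_j)$ for $|x'-x_j|_1\le R_j$, to $0$ outside the ellipses, and affine in $\ln|x'-x_j|_1$ in between. Its gradient vanishes on $\omega_n$, and is bounded in $L^2(\omega)^2$ by \eqref{cap}. The Poincar\'e inequality in each ellipse shows that $z_n$ is null.

Let $r_n$ be null, and let $\overline r_n(R)$ be its angular mean on the curve $|x'-x_j|_1=R$. By \eqref{cap} and the identity $d_j/\tau_j=s(1-d_j)$,
\[
\langle\n z_n,\n r_n\rangle_n=\sum_{\text{rings}}s(1-d_j)M_j\Delta_n\big(\overline r_n(R_j)-\overline r_n(R_0)\big).
\]
In a cell $Y$, the trace inequality gives $|\overline r_n(R_0)|\le c\,(\e_n^{-1}\|r_n\|_{L^2(Y)}+\|\n r_n\|_{L^2(Y)})$. Since $R_j'\ge R_j/2$, the mean of $r_n$ on the ring differs from $\overline r_n(R_j)$ by at most $c\,\|\n r_n\|_{L^2(Y)}$. After summation, these two errors contribute $O(\|r_n\|_{L^2}+\e_n\|\n r_n\|_{L^2})$. Moreover, $\int\mu_n^i|r_n|\to0$ by \eqref{strips}. Therefore
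\[
\langle\n z_n,\n r_n\rangle_n-s\int_\omega\mu_n(1-z_n)r_n\longrightarrow0 .
\]
If $\chi=1$ near the closed squares, this means that $w_n:=\chi-z_n$ satisfies \eqref{orth}. By \eqref{msw}, the measure $m^s$ of $\nu'$ has density $st+\sum_jsM_j/(1+s\tau_j)$ on $W$. Hence $\nu'=\nu$, and \eqref{trace} gives $\tr(S_2^{-1}B')\le t$.

Next, let $\psi_n$ be a $1$-corrector of $\psi\in\DD(\omega)$, and let $g_i\in\DD(W)$. In $W$ we have
\[
\mu_nS_2\n\psi_n\cdot\n\psi_n\ge\sum_i\mu_n^i\big(2g_i\,f_i\cdot\n\psi_n-g_i^2\big).
\]
Since $\mu_n^i$ is constant in the direction $f_i$, an integration by parts and \eqref{strips} give
\[
\int_W\mu_n^i\,g_i\,f_i\cdot\n\psi_n=-\int_W\mu_n^i\,\psi_n\,f_i\cdot\n g_i\longrightarrow\int_Wb_i\,g_i\,f_i\cdot\n\psi .
\]
Optimizing in $g_i$ in each square, we get $F^1(\psi)\ge\int_\omega(S_1+B)\n\psi\cdot\n\psi$. Apply this to $\psi\cos\ell_\lambda$ and $\psi\sin\ell_\lambda$, and let $|\lambda|\to\infty$. By \eqref{cossin}, $B'\ge B$. As $\tr(S_2^{-1}B')\le\tr(S_2^{-1}B)$, we conclude that $B'=B$. So $(\mathcal F^s)$ is attainable.

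\step{Second}{Bounded densities}
Consider data with uniformly bounded densities. If the matrices $B$ converge a.e. and the functions $m^s$ converge weakly-$*$ in $L^\infty(\omega)$, then the forms $\mathcal F^s$ $\Gamma$-converge. Indeed, they converge pointwise on $H_0^1(\omega)$, and the lower bound follows from convexity and Rellich's theorem.

Let $(B,\nu)$ satisfy \eqref{trace}, with $m^1\in L^\infty(\omega)$. Average $B$, $\nu$, and $\theta\in L^\infty(\omega)$ if it is prescribed, over the dyadic squares of a given size whose closures lie in $\omega$. Replace them by $0$ elsewhere. This preserves \eqref{trace} and \eqref{mass}. So we are reduced to data which are constant on finitely many squares.

On each square, $\nu-t\delta_0$ is a nonnegative measure on $[0,\infty]$, by \eqref{trace}. It is a weak limit of finite sums of atoms located in $(0,\infty)$, so the first step applies. If $\theta$ is prescribed, we approximate instead the measure
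\[
(1+\tau)(\nu-t\delta_0)+\Big(\theta-\int(1+\tau)\,d\nu\Big)\delta_\infty
\]
by sums $\sum_jM_j\delta_{\tau_j}$ of the same mass $\theta-t$, and we use \eqref{elem}. The functions $m^s$ converge, because $s/(1+s\tau)$ is continuous on $[0,\infty]$ and vanishes at $\infty$.

\step{Third}{General measures}
Restrict $B$, $\nu$, and $\theta$ if it is prescribed, to $\{\dist(\cdot,\partial\omega)>2/j\}$. Convolve them in $x'$ with an even mollifier $\varrho_j$ supported in the disc of radius $1/j$. The new data have bounded densities and satisfy \eqref{trace}, as well as \eqref{mass} if $\theta$ is prescribed. So the associated family $(\mathcal F_j^s)$ is attainable. Along a subsequence it $\Gamma$-converges to an attainable family $(F^s)$, and the regularized masses converge to $\theta$. It remains to prove that $F^s=\mathcal F^s$ on $\DD(\omega)$.

Let $\psi\in\DD(\omega)$. Since $\mathcal F_j^s(\psi)\to\mathcal F^s(\psi)$, we have $F^s(\psi)\le\mathcal F^s(\psi)$. Conversely, let $y_j\to\psi$ in $L^2(\omega)$ with $\mathcal F_j^s(y_j)\to F^s(\psi)$, and set $z_j:=\varrho_j*y_j$. Let $\chi\in\DD(\omega)$ be equal to $1$ on an open set $U$ containing the support of $\psi$. By Jensen's inequality, for large $j$,
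\begin{equation}\label{jensen}
\int_{\operatorname{supp}\chi}\big((S_1\,dx'+B)\n z_j\cdot\n z_j+z_j^2\,dm^s\big)\le\mathcal F_j^s(y_j).
\end{equation}
By \eqref{trace}, $B\le c\,m^sI_2$. So $\mathcal F^s(\chi z_j)$ is bounded, while $\chi z_j\to\psi$ in $L^2(\omega)$. The form $\mathcal F^s$ is equivalent to $\mathcal F^1$, hence closable. Therefore $\chi z_j$ converges to $\psi$ weakly for the scalar product $\mathcal F^s$.

Restricting the integrals in $\mathcal F^s$ to $U$ defines a nonnegative quadratic form bounded by $\mathcal F^s$, which is thus weakly lower semicontinuous. With \eqref{jensen}, this gives $\mathcal F^s(\psi)\le F^s(\psi)$.
\end{proof}

\section{Two examples}\label{ex}

We consider isotropic phases in a magnetic field $h$, so that $\kappa$ is given by \eqref{iso}.

\subsection{A grid with thin tubes}

Let $0\le t\le1$ and $0<\tau<\infty$. Take $\theta\equiv1$ and
\[
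B=\frac t2\,S_2,\qquad\nu=dx'\otimes\Big(t\,\delta_0+\frac{1-t}{1+\tau}\,\delta_\tau\Big).
\]
In the construction of Section~\ref{clos}, a fraction $t$ of the highly conducting phase forms a square grid, and the rest forms thin tubes. Since $\mu_n\wk1$ on $\overline\omega$, $\theta_n$ is equivalent to the volume fraction, as in (H1). The limit problem is the coupled system
\[
-\divg(\sigma_*\n u)+\frac{1-t}\tau\,(u-U)=f,\qquad U-\kappa\tau\,\partial_3^2U=u ,
\]
with $u\in H^1_0(\Omega)$, $U=0$ for $x_3\in\{0,1\}$, and
\[
\sigma_*=\sigma_1+\frac t{2\alpha_2}\begin{pmatrix}
(\alpha_2^2+\beta_2^2h_3^2)\,I_2&-\alpha_2\beta_2J\w h-\beta_2^2h_3\w h\\[.4em]
\big(\alpha_2\beta_2J\w h-\beta_2^2h_3\w h\big)^\T&2\alpha_2^2+\beta_2^2|\w h|^2
\end{pmatrix}.
\]
For $t<1$, condition (c) of Theorem~\ref{thcrit} fails, and so does the conclusion of \cite{CP}. For $t=0$ we obtain a system of Fenchenko-Khruslov type, on which the magnetic field acts only through the range $\sqrt{\kappa\tau}$ of the non local interaction.

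\subsection{A fractional law}

For $0<p<1$, take $B=0$ and
\[
\nu=dx'\otimes\frac{\sin(p\pi)}\pi\,\frac{\tau^{-p}}{1+\tau}\,d\tau ,
\]
so that $m^s=s^p\,dx'$. By Theorems~\ref{thclos} and~\ref{thform}, there is a sequence of two-phase columnar composites whose limit problem is
\[
-\alpha_1\Delta u+\big(-\kappa\,\partial_3^2\big)^pu=f,\qquad u\in H^1_0(\Omega).
\]
Here the power is that of the Dirichlet operator on $(0,1)$. Since $\int(1+\tau)\,\nu_{x'}(d\tau)=\infty$, inequality \eqref{mass} shows that this law cannot be reached by conductivities which are bounded in $L^1$.

\end{document}
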